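\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmqs}[theo]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Beckner inequalities for convex measures\\ and Cauchy distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using localization and a one-dimensional variational problem, we find the best constant in the weighted Beckner inequalities for the class of measures $\varphi^{-b}d\fm$, where $\varphi$ is uniformly convex and $\fm$ satisfies $CD(0,n)$, $n\geq2$. The result covers every $p\in(1,2]$ and every $b>n/2$, and contains the theorem of Bakry, Gentil and Scheffer on Cauchy distributions. For these distributions we show that their range of exponents is exact, exhibit non-constant extremal functions, and compute the best constant for $p$ close to $1$. Optimal inequalities under $CD(\rho,N)$ with $N$ negative are also obtained.
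\end{abstract}

\section{Introduction}

Beckner's inequalities lead from the Poincar\'e inequality to the logarithmic Sobolev inequality. For the standard Gaussian measure $\gamma_d$ on $\R^d$ they state \cite{beckner} that
\begin{equation}\label{gauss}
\frac{p}{p-1}\left[\int f^2d\gamma_d-\Big(\int f^{2/p}d\gamma_d\Big)^p\right]\leq 2\int|\nabla f|^2d\gamma_d,\qquad f\geq0,\quad p\in(1,2].
\end{equation}
For measures with heavy tails, a weight is needed in the energy. Let $\varphi>0$ satisfy $\nabla^2\varphi\geq2\,\mathrm{Id}$ and let $\nu$ be the probability measure with density proportional to $\varphi^{-b}$. We are interested in the largest constant $\Lambda$ such that, for all $f\geq0$,
\begin{equation}\label{main}
\Lambda\left[\int f^2d\nu-\Big(\int f^{2/p}d\nu\Big)^p\right]\leq\int|\nabla f|^2\varphi\,d\nu .
\end{equation}
The results are best expressed with the conjugate exponent
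$$\alpha=\frac p{p-1}\in[2,\infty).$$

When $\varphi=1+|x|^2$, the measure is the generalized Cauchy distribution $\nu_b$. Bakry, Gentil and Scheffer \cite{bgs} proved, by means of a harmonic extension, that in this case
\begin{equation}\label{bgs}
\Lambda=\alpha(b-1)\qquad\text{if } \alpha\leq b-d+1,\ \text{ that is, if } b\geq d+1\text{ and } p\geq1+\frac1{b-d}.
\end{equation}
For a general $\varphi$, Nguyen \cite{nguyen} obtained the same lower bound on $\Lambda$ for a smaller set of exponents. Gentil and Zugmeyer \cite{gz} extended it to manifolds satisfying $CD(0,n)$, for $b\geq n+1$ and
$$p\geq1+\frac{8(b-1-n)+9n}{8b(b-1-n)+9n}.$$
They observe that this still falls short of \eqref{bgs}, and suggest that a wider range should hold. For $p=2$, the best constant of $\nu_b$ is known for every $b>d/2$ (see \cite{bbdgv,huguet}). For a general $\varphi$ and $b<n+1$, Huguet \cite{huguet} proves Poincar\'e inequalities under an additional upper bound on $\nabla^2\varphi$.

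\medskip

This article has two goals. The first is to settle the problem for a general $\varphi$. Under $CD(0,n)$, for $b>\max(1,n-1)$ and for \emph{every} $p\in(1,2]$, we prove that
\begin{equation}\label{result}
\Lambda\geq(b-1)\min\{\alpha,\,b-n+1\}.
\end{equation}
Thus the whole range \eqref{bgs} holds with neither symmetry nor a quadratic $\varphi$, and the assumption $b\geq n+1$ is removed. For $n\geq2$, the constant \eqref{result} is the best possible in the class for every $b$ and $p$, and no positive constant is valid in the class when $n/2<b\leq n-1$.

The second goal concerns $\nu_b$ itself. We show that for $d\geq2$ the equality $\Lambda=\alpha(b-1)$ holds \emph{only} in the range \eqref{bgs}. At the endpoint of this range and for $d\geq3$, the functions $|x-z|^{b-d+1}$ are extremal; the existence of non-constant extremal functions is left open in \cite{bgs}. We then prove a new optimal inequality at the other end of the scale, in every dimension:
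$$\Lambda=\Big(b-\frac d2\Big)^2\qquad\text{if }\ 1<p\leq1+\frac{2}{2b-d},\quad p\leq2 .$$
This comes from an optimal inequality under $CD(\rho,N)$ with $N<0$. Between the two ranges, and for $d\neq2$, we obtain only bounds on the best constant of $\nu_b$.

\medskip

Here is the plan. Section~\ref{s2} recalls two localization theorems. Section~\ref{s3}, the core of the paper, proves a Beckner inequality for a family of model measures on the half-line. Section~\ref{s4} deduces \eqref{result} and its optimality. Negative dimensions are treated in Section~\ref{s5}, and Cauchy distributions in Section~\ref{s6}.

\medskip

\noindent{\bf Notations:} Throughout, $q=2/p\in[1,2)$, so that $2-q=2/\alpha$ and $\alpha q=2(\alpha-1)$. Unless otherwise stated, $f$ is a nonnegative, square integrable function of class $C^1$.

\section{Curvature-dimension condition and localization}\label{s2}

\subsection{Definitions}

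Let $(M,\fg)$ be a smooth $d$-dimensional Riemannian manifold without boundary, with a measure $\fm=e^{-W}d\mathrm{vol}$, $W$ smooth. We always assume that $M$ is geodesically convex: any two points are joined by a minimizing geodesic. Complete connected manifolds and open convex subsets of $\R^d$ are examples.

\begin{defi}[$CD(\rho,N)$ condition and needles]
Let $\rho\in\R$, and let $N<0$ or $N\geq d$. The condition $CD(\rho,N)$ means that
$$\Ric_\fg+\nabla^2W-\frac{dW\otimes dW}{N-d}\geq\rho\,\fg,$$
where $W$ is constant and the fraction is omitted if $N=d$. A $CD(\rho,N)$ needle is a measure $e^{-U(t)}dt$ on an open interval, carried to $M$ by a unit speed minimizing geodesic, with $U$ smooth and $U''\geq\rho+U'^2/(N-1)$ (with $U$ constant if $N=1$).
\end{defi}

For a finite measure $\mu\neq0$ of total mass $|\mu|$, we set
$$H^\alpha_\mu(f)=\int f^2d\mu-|\mu|^{1-p}\Big(\int f^qd\mu\Big)^p,$$
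and $H^\alpha_0=0$. This expression is homogeneous of degree one in $\mu$, so that measures need not be normalized. By Jensen's inequality it is nonincreasing in $\alpha$, and $H^2_\mu(f)=\inf_c\int(f-c)^2d\mu$. Moreover
$$H^\alpha_\mu(f)=\inf_{c>0}\int\big(f^2-p\,c^{2-q}f^q+(p-1)c^2\big)\,d\mu,$$
and the integrand is nonnegative by Young's inequality. Hence
\begin{equation}\label{mono}
\mu\leq\mu'\quad\Longrightarrow\quad H^\alpha_\mu(f)\leq H^\alpha_{\mu'}(f).
\end{equation}
In particular, a Beckner inequality on an interval passes to its subintervals: it suffices to extend $f$ by constants.

\subsection{Two localization lemmas}

Klartag's theorem \cite[Thm.~1.2]{klartag} is the following. Assume $CD(\rho,N)$ and $d\geq2$, and let $u$ be bounded and compactly supported with $\int u\,d\fm=0$. Then $\fm$ is a mixture of measures $\eta$, almost each of which is a $CD(\rho,N)$ needle or is carried by a point, and satisfies $\int u\,d\eta=0$. If $M$ is an interval this is trivial. The circle satisfies none of the hypotheses used in this paper.

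\begin{lemma}[Reduction to needles]\label{needle}
Assume $CD(\rho,N)$. Let $w_0,w_1$ be positive continuous functions on $M$, with $w_0\in L^1(\fm)$, and let $\lambda>0$. Suppose that
$$\lambda H^\alpha_{w_0\eta}(f)\leq\int f'^2w_1\,d\eta$$
for all $f$, whenever $\eta$ is the restriction of a $CD(\rho,N)$ needle to a compact interval. Then $\lambda H^\alpha_{w_0\fm}(f)\leq\int|\nabla f|^2w_1\,d\fm$ for all $f$.
\end{lemma}

\begin{proof}
Let $K$ be a compact set of positive measure and let $c^q$ be the mean of $f^q$ for $1_Kw_0\fm$. Apply Klartag's theorem to $u=(f^q-c^q)w_01_K$. For almost every $\eta$,
$$\lambda\int_K(f^2-c^2)w_0\,d\eta=\lambda H^\alpha_{1_Kw_0\eta}(f)\leq\int|\nabla f|^2w_1\,d\eta .$$
The inequality is clear for a point mass. For a needle it follows from \eqref{mono}, by exhaustion with compact intervals. Integrate over $\eta$ and let $K$ increase to $M$.
\end{proof}

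The second lemma is the log-concave case of the theorem of Fradelizi and Gu\'edon \cite{fg}, a form of the localization of Kannan, Lov\'asz and Simonovits \cite{kls}.

\begin{lemma}[Exponential needles, \cite{fg}]\label{expo}
Let $u,v$ be continuous on a compact convex set $K\subset\R^2$. Suppose that $\int u\,d\eta\geq0$ and $\int v\,d\eta>0$ for some log-concave probability measure $\eta$ on $K$. Then the same holds for some $\eta$ which is a Dirac mass or has a log-affine density on a segment of $K$.
\end{lemma}

\section{The model measures}\label{s3}

\begin{prop}[Beckner inequalities for the models]\label{model}
Let $\alpha\geq2$, $0<a\leq\alpha$ and $C\in\R$. On a compact interval $[r_0,r_1]\subset(0,\infty)$, let $d\mu=r^{-a}e^{-r-C/r}dr$. Then
\begin{equation}\label{modelineq}
a\,H^\alpha_\mu(f)\leq\int rf'^2d\mu .
\end{equation}
\end{prop}

\subsection{The linear cases}

Suppose that $C\leq0$ or $a\leq2$. We prove \eqref{modelineq} with $H_\mu^2$ in place of $H_\mu^\alpha$, which is stronger. Normalize $\mu$ to be a probability measure, with density $\omega$, and let
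$$Lu=\omega^{-1}(r\omega u')'=ru''+(1-a-r+C/r)u'.$$
The function $u=r^a$ satisfies $Lu=-au+aCr^{a-2}$. Put $\Theta=r\omega u'>0$.

If $C\leq0$, let $g=f-f(r_0)$. Since $g'^2\geq u'(g^2/u)'$, an integration by parts gives
$$\int rf'^2d\mu\geq\int\Theta\,(g^2/u)'\,dr\geq-\int\frac{Lu}u\,g^2d\mu\geq a\int g^2d\mu\geq aH^2_\mu(f).$$

If $C>0$ and $a\leq2$, the function $v=-Lu$ satisfies $v'\geq au'$, and we use the argument of Chen and Wang \cite{cw}. By the Cauchy--Schwarz inequality,
$$aH^2_\mu(f)=a\iint_{x<y}(f(y)-f(x))^2d\mu\,d\mu\leq\int\frac{f'(z)^2}{u'(z)}\iint_{x<z<y}(v(y)-v(x))\,d\mu(x)\,d\mu(y)\,dz .$$
The inner double integral equals
$$\mu([r_0,z])\big(\Theta(z)-\Theta(r_1)\big)+\mu([z,r_1])\big(\Theta(z)-\Theta(r_0)\big)\leq\Theta(z),$$
which proves the claim.

\subsection{The nonlinear case}

There remains the case $C>0$, $a>2$. Since $H^\alpha_\mu\leq H^a_\mu$, we may assume that $a=\alpha>2$; in particular $q>1$. The proof rests on the inversion $r\mapsto C/r$, which exchanges the functions $1$ and $r^\alpha$. We set up a compact variational problem which keeps this symmetry, and show that it has no other minimizer.

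\medskip
\noindent\emph{Step 1: a symmetric problem.} Put $r=\sqrt C\,e^t$, $B=2\sqrt C$ and $V(t)=B\cosh t$. Choose $T>0$ so that $[-T,T]$ contains the image of $[r_0,r_1]$, and define on $[-T,T]$
$$d\gamma=e^{-V}dt,\qquad\bar\gamma=\gamma+\frac{e^{-V(T)}}{V'(T)}(\delta_{-T}+\delta_T),\qquad\bar\mu=e^{(1-\alpha)t}\,\bar\gamma .$$
The atoms are chosen so that, for every absolutely continuous $u$,
\begin{equation}\label{ipp}
\int u'\,d\gamma=\int uV'\,d\bar\gamma .
\end{equation}
By \eqref{mono}, it is enough to prove that, for nonnegative $f\in H^1(-T,T)$,
\begin{equation}\label{goal}
\frac{\alpha B}2H^\alpha_{\bar\mu}(f)\leq\int f'^2e^{-\alpha t}d\gamma .
\end{equation}
Write $f=e^{\alpha t/2}F$. Then $\int f^qd\bar\mu=\int F^qd\bar\gamma$ and, by \eqref{ipp} and $V+V'=Be^t$,
$$\int f'^2e^{-\alpha t}d\gamma-\frac{\alpha B}2\int f^2d\bar\mu=\int\Big(F'^2+\frac{\alpha^2}4F^2\Big)d\gamma-\frac\alpha2\int VF^2d\bar\gamma=:\cJ(F).$$
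So \eqref{goal} says that $e^{-\alpha t/2}$ minimizes $\cJ(F)/\|F\|^2_{L^q(\bar\gamma)}$. This quotient is invariant under $t\mapsto-t$. It therefore suffices to show that some minimizer is a multiple of $e^{\alpha t/2}$ or of $e^{-\alpha t/2}$.

Since $\|F\|_\infty^2\leq\eps\|F'\|_2^2+C_\eps\|F\|_q^2$, the direct method provides a minimizer $F\geq0$ with $\int F^qd\bar\gamma=1$. The minimum is negative because $\cJ(e^{-\alpha t/2})<0$, and we write it $-\alpha\kappa/2$ with $\kappa>0$. Then $F\in C^2([-T,T])$ and
\begin{align}
F''-V'F'&=\frac\alpha2\Big(\frac\alpha2F-VF+\kappa F^{q-1}\Big)&&\text{on }[-T,T],\label{EL}\\
V'F'&=\frac\alpha2\big(VF-\kappa F^{q-1}\big)&&\text{at }\pm T.\label{BC}
\end{align}
In particular $F'=0$ at every zero of $F$, including at $\pm T$.

\medskip
\noindent\emph{Step 2: a linear system.} Let $I$ be a connected component of $\{F>0\}$. On $I$, define
$$P=F^{2/\alpha},\qquad y=\frac{P'}P,\qquad\xi=1-y^2,\qquad X=y'-\frac\xi2,\qquad Y=\frac\alpha2\xi-y'.$$
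Note that $X+Y=\frac{\alpha-1}2\xi$. Equation \eqref{EL} reads
\begin{equation}\label{Y}
Y=V-V'y-\frac\kappa P,
\end{equation}
and \eqref{BC} says that $Y=0$ at $\pm T$ if this point belongs to $I$. Differentiating \eqref{Y} and using $V''=V$, we find
\begin{equation}\label{sys}
Y'=-yY+V'(\xi-y'),\qquad X'=-\alpha yX-V'(\xi-y'),\qquad\xi-y'=\frac{Y-(\alpha-2)X}{\alpha-1}.
\end{equation}
This is a homogeneous linear system for $(X,Y)$. If $(X,Y)$ vanishes at one point, then $\xi\equiv0$. In that case $F$ is a multiple of $e^{\pm\alpha t/2}$ on $I$, so $I=[-T,T]$ and we are done. From now on we assume that $(X,Y)$ never vanishes, and we look for a contradiction.

\medskip
\noindent\emph{Step 3: the sign of $XY$.} Let $t_0$ be an endpoint of $I$ with $F(t_0)=0$. As $t\to t_0$ in $I$, equation \eqref{EL} gives
$$(e^{-V}F')'=\frac{\alpha\kappa}2e^{-V}F^{q-1}(1+o(1))>0.$$
Hence $F'$ has a constant sign near $t_0$. Multiplying by $2e^{-V}F'$ and integrating from $t_0$, we get $F'^2\sim\frac{\alpha\kappa}qF^q$. Therefore
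\begin{equation}\label{ends}
Py^2\to\frac{2\kappa}{\alpha-1},\qquad Py\to0,\qquad PY\to-\kappa,\qquad F^2X\to0 .
\end{equation}
The third limit follows from \eqref{Y}. The last one holds because $F^2X$ is a linear combination of $FF''$, $F'^2$ and $F^2$.

It follows that $Q=PF^2e^{-V}XY$ tends to $0$ at both ends of $I$, whether or not $F$ vanishes there. By \eqref{sys},
$$Q'=-\frac{V'}{\alpha-1}\,PF^2e^{-V}\big(Y^2+(\alpha-2)X^2\big).$$
So $Q$ is strictly increasing for $t<0$ and strictly decreasing for $t>0$. Hence $XY>0$ in the interior of $I$. There, $X$, $Y$ and $\xi$ have the same constant sign.

\medskip
\noindent\emph{Step 4: the case $\xi<0$.} By symmetry we may assume that $y>1$. Then $F$ increases on $I$, so that $T\in I$ and $Y(T)=0$. From \eqref{sys} and the definition of $X$,
$$(Pe^{-V}Y)'=-\frac{\alpha-2}2V'e^{-V}P\xi,\qquad(P\xi)'=-2PyX .$$
Consequently the function
$$\Xi=Pe^{-V}Y-\frac{\alpha-2}2P\xi\,\big(e^{-V}-e^{-V(T)}\big)$$
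satisfies $\Xi(T)=0$ and $\Xi'=(\alpha-2)PyX\,(e^{-V}-e^{-V(T)})<0$ in the interior of $I$. Its limit at the left end $t_0$ of $I$ must then be positive. But if $F(t_0)>0$, then $t_0=-T$ and $\Xi(t_0)=0$. If $F(t_0)=0$, then by \eqref{ends} the limit is at most
$$\kappa e^{-V(t_0)}\Big(-1+\frac{\alpha-2}{\alpha-1}\Big)<0.$$
This case is therefore impossible.

\medskip
\noindent\emph{Step 5: the case $\xi>0$.} Now $y$ is bounded, so $F$ does not vanish and $I=[-T,T]$. We use the second variation. Let $\pi$ be the probability measure $F^q\bar\gamma$. Testing the Euler--Lagrange equation against $F\chi^2$ gives
$$\cJ(F\chi)=\int F^2\chi'^2d\gamma-\frac{\alpha\kappa}2\int\chi^2d\pi,$$
whereas $\cJ(F\chi)\geq-\frac{\alpha\kappa}2\|\chi\|_{L^q(\pi)}^2$ by minimality. Take $\chi=1+\eps g$ and let $\eps\to0$. Since $\alpha(2-q)=2$, we obtain
\begin{equation}\label{stab}
\kappa\,\Var_\pi(g)\leq\int F^2g'^2d\gamma,\qquad g\in C^1([-T,T]).
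\end{equation}
Let $\zeta=P(V'\xi-2yY)$. The derivative $(F^2\xi)'=2F^2yY$ vanishes at $\pm T$. Thus \eqref{ipp}, applied to $F^2\xi g$, gives
\begin{equation}\label{dual}
\int F^2\xi\,g'\,d\gamma=\int\zeta g\,d\pi,\qquad g\in C^1([-T,T]).
\end{equation}
In particular $\int\zeta\,d\pi=0$. Next, using $(PY)'=PV'(\xi-y')$ and then \eqref{Y},
$$\zeta'=P\big[\xi(V-V'y)-2y'Y\big]=\kappa\xi-2PXY.$$
So $\zeta'<\kappa\xi$ on $(-T,T)$. Put $A=\int F^2\xi^2d\gamma>0$. By \eqref{dual} with $g=\zeta$, we have $\int\zeta^2d\pi<\kappa A$. Finally choose $g$ with $g'=\xi$. By \eqref{dual} and \eqref{stab},
$$A^2=\Big(\int\zeta g\,d\pi\Big)^2\leq\Var_\pi(g)\int\zeta^2d\pi<\frac A\kappa\cdot\kappa A=A^2.$$
This contradiction completes the proof of Proposition~\ref{model}.\hfill$\square$

\section{Beckner inequalities for convex measures}\label{s4}

\subsection{The inequality}

We first treat one dimension. The measure $\varphi^{-b}$ is written as a Gamma mixture, in the spirit of the subordination formula of \cite{bgs}. A projective change of variables then turns all the hypotheses into the log-concavity of a single function on the plane.

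\begin{prop}[The inequality on an interval]\label{oned}
Let $n\geq1$ and $b>\max(1,n-1)$. On a compact interval $J$, let $\ell>0$ be continuous and concave, and let $\varphi>0$ satisfy $\varphi''\geq2$. Set $d\nu=\varphi^{-b}\ell^{n-1}dx$ and $a=\min\{\alpha,b-n+1\}$. Then
$$a(b-1)H^\alpha_\nu(f)\leq\int f'^2\varphi\,d\nu .$$
\end{prop}

\begin{proof}
On $J\times(0,\infty)$ consider $d\hat\nu=\Gamma(b)^{-1}\sigma^{b-1}e^{-\sigma\varphi(x)}\ell(x)^{n-1}dx\,d\sigma$. Its first marginal is $\nu$, and
$$\int\sigma^{-1}f'(x)^2d\hat\nu=\frac1{b-1}\int f'^2\varphi\,d\nu.$$
It is therefore enough to prove, for every $\eps\in(0,1)$, that
\begin{equation}\label{lift}
aH^\alpha_{1_K\hat\nu}(f)\leq\int_K\sigma^{-1}f'(x)^2d\hat\nu,\qquad K=\{x\in J,\ \eps\leq\sigma\leq1/\eps\}.
\end{equation}
We use the coordinates $(y,\sigma)$, where $y=\sigma x$. In them $K$ is a trapezoid. With the convex function $\psi=\varphi-x^2$, we have $d\hat\nu=\Gamma(b)^{-1}wG\,dy\,d\sigma$, where
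$$w=\sigma^{a-2}e^{-y^2/\sigma},\qquad G=\sigma^{b-n+1-a}\,\big(\sigma\ell(y/\sigma)\big)^{n-1}e^{-\sigma\psi(y/\sigma)} .$$
The function $\sigma\ell(y/\sigma)$ is concave, the function $\sigma\psi(y/\sigma)$ is convex, and $a\leq b-n+1$. Hence $G$ is log-concave.

Suppose that \eqref{lift} fails, and let $c^q$ be the mean of $f^q$ for $1_K\hat\nu$. Apply Lemma~\ref{expo} to
$$u=(c^q-f^q)w,\qquad v=\big(a(f^2-c^2)-\sigma^{-1}f'^2\big)w,$$
with $f$ and $f'$ evaluated at $x=y/\sigma$. We get a Dirac mass or a log-affine measure $\eta$ on a segment such that
\begin{equation}\label{bad}
aH^\alpha_{w\eta}(f)\geq a\int(f^2-c^2)w\,d\eta>\int\sigma^{-1}f'^2w\,d\eta .
\end{equation}
If $x$ is constant on the support of $\eta$, the left-hand side is zero, which is absurd.

If $\sigma$ is constant on the segment, then in the variable $x$ the measure $w\eta$ is a multiple of a Gaussian measure of variance $1/(2\sigma)$, restricted to an interval. Since $a\leq\alpha$, inequality \eqref{bad} contradicts \eqref{gauss} and \eqref{mono}.

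Otherwise the segment lies on a line $y=x_0\sigma+\beta$ with $\beta\neq0$. Then $w\eta$ is proportional to $\sigma^{a-2}e^{-\beta^2/\sigma-c'\sigma}d\sigma$ for some $c'\in\R$. In the variable $r=\beta^2/\sigma$, it is proportional to $r^{-a}e^{-r-C/r}dr$ with $C=c'\beta^2$. Moreover $x=x_0+r/\beta$, so that $\sigma^{-1}f'(x)^2=r(\partial_rf)^2$. Now \eqref{bad} contradicts Proposition~\ref{model}.
\end{proof}

A $CD(0,n)$ needle has a density $\ell^{n-1}$ with $\ell$ concave. Lemma~\ref{needle}, with $w_0=\varphi^{-b}$ and $w_1=\varphi^{1-b}$, now gives the main result.

\begin{theo}[Beckner inequalities under $CD(0,n)$]\label{thmain}
Let $(M,\fg,\fm)$ satisfy $CD(0,n)$ with $n\geq d$, and let $\varphi>0$ be smooth with $\nabla^2\varphi\geq2\fg$. Let $b>\max(1,n-1)$ be such that $\varphi^{-b}\in L^1(\fm)$, and let $\nu$ be the probability measure proportional to $\varphi^{-b}\fm$. Then, for every $p\in(1,2]$ and every $f$,
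$$\min\Big\{\frac p{p-1},\,b-n+1\Big\}\left[\int f^2d\nu-\Big(\int f^{2/p}d\nu\Big)^p\right]\leq\frac1{b-1}\int|\nabla f|^2\varphi\,d\nu .$$
\end{theo}

\begin{rmqs}\leavevmode
\begin{itemize}
\item With $M=\R^d$, $n=d$ and $\varphi=1+|x|^2$, this is a new proof of the inequality in \eqref{bgs}.
\item If $\nabla^2\varphi\geq c\,\fg$ with $c>0$, the right-hand side is multiplied by $2/c$, by homogeneity in $\varphi$.
\item For $p=2$ and $\max(1,n-1)<b<n+1$, we obtain a Poincar\'e inequality with $\Lambda\geq(b-1)(b-n+1)$. No upper bound on $\nabla^2\varphi$ is needed.
\end{itemize}
\end{rmqs}

\subsection{Optimality of the constant}

\begin{theo}[The best constant in the class]\label{thopt}
Let $n\geq2$, $b>n/2$ and $p\in(1,2]$. Consider all $CD(0,n)$ spaces and all smooth $\varphi>0$ with $\nabla^2\varphi\geq2\fg$ and $\varphi^{-b}\in L^1(\fm)$. The largest $\Lambda$ for which \eqref{main} holds in all these cases is
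$$(b-1)\min\{\alpha,(b-n+1)_+\}.$$
If $n$ is an integer, the answer is the same when the space is restricted to be $\R^n$ with the Lebesgue measure.
\end{theo}

\begin{proof}
The lower bound is Theorem~\ref{thmain}. Conversely, let $\Lambda$ be admissible and put $s=(b-n+1)_+$.

We first show that $\Lambda\leq s(b-1)$. We work on $(0,\infty)$ with the measure $r^{n-1}dr$, which satisfies $CD(0,n)$, or with radial functions on $\R^n$ if $n$ is an integer. Let $\psi_\eps$ be a smooth convex function, equal to $0$ on $[0,\eps/2]$ and to $r-\eps$ on $[2\eps,\infty)$. Take $\varphi=\delta+r^2+\psi_\eps(r)$ with $\delta>0$. Since $b>n/2$, the mass of $\varphi^{-b}r^{n-1}dr$ is finite, and it tends to infinity as $\delta\to0$. Fix a nonnegative $f\in C_c^\infty(0,\infty)$, and let $\delta\to0$ and then $\eps\to0$. With $\varphi_0=r+r^2$, we get
\begin{equation}\label{hardy}
\Lambda\int f^2\varphi_0^{-b}r^{n-1}dr\leq\int f'^2\varphi_0^{1-b}r^{n-1}dr.
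\end{equation}
The function $u=r^s$ satisfies
$$\varphi_0\Big(u''+\frac{n-1}ru'\Big)-(b-1)\varphi_0'u'=-s(b-1)u.$$
So for $f=\chi u$, inequality \eqref{hardy} becomes
$$\big(\Lambda-s(b-1)\big)\int\chi^2u^2\varphi_0^{-b}r^{n-1}dr\leq\int\chi'^2\,r^{2s+n-1}\varphi_0^{1-b}dr.$$
The weight $r^{2s+n-1}\varphi_0^{1-b}$ is $O(r)$ on $(0,\infty)$. Indeed, its exponent at $0$ is $2s+n-b\geq1$. Its exponent at infinity is $3-n\leq1$ if $s>0$, and $n+1-2b<1$ if $s=0$. Take $\chi=\chi_0(R^{-1}\log r)$, where $\chi_0\geq0$ is smooth, compactly supported and equal to $1$ near $0$. As $R\to\infty$, the right-hand side is $O(1/R)$, while the integral on the left stays bounded below. Hence $\Lambda\leq s(b-1)$.

It remains to see that $\Lambda\leq\alpha(b-1)$ when $\alpha<s$, in which case $b>n+1$. Take the Cauchy distribution on $\R^n$, or on $\R$ if $n$ is not an integer. Linearizing \eqref{main} at $f=1$ gives
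$$\frac{2\Lambda}\alpha\Var_\nu(g)\leq\int|\nabla g|^2\varphi\,d\nu.$$
As in \cite{bgs}, the choice $g=x_1$, reached by truncation, yields $2\Lambda/\alpha\leq2(b-1)$.
\end{proof}

\section{Beckner inequalities in negative dimension}\label{s5}

Under $CD(\rho,N)$ with $\rho>0$ and $N<-2$, Gentil and Zugmeyer \cite{gz} prove the first inequality below for $p\geq1+\frac{1-4N}{2N^2+1}$. This threshold is strictly larger than $1-2/N$.

\begin{theo}[Beckner inequalities under $CD(\rho,N)$]\label{thneg}
Let $(M,\fg,\mu)$ satisfy $CD(\rho,N)$ with $\rho>0$ and $N\leq-1$, where $\mu$ is a probability measure. Then $\lambda H^\alpha_\mu(f)\leq\int|\nabla f|^2d\mu$ for all $f$, with
$$\lambda=\frac\alpha2\,\frac{\rho N}{N-1}\quad\text{if }\ 1-\frac2N\leq p\leq2,\qquad\qquad\lambda=\frac{\rho(1-N)}4\quad\text{if }\ 1<p\leq1+\frac2{1-N}.$$
Both constants are optimal. For $N<-3$, the first range is optimal too.
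\end{theo}

\begin{proof}
Put $m=1-N\geq2$ and rescale the metric so that $\rho=m$. The two constants become $\alpha(m-1)/2$ for $\alpha\leq(m+1)/2$, and $m^2/4$ for $\alpha\geq m/2+1$. By Lemma~\ref{needle}, we may assume that $d\mu=h^{-m}dt$ is a probability measure on a compact interval. The needle condition reads $h''\geq h$.

For the first inequality, set $dx=h\,dt$, $\varphi=h^2$ and $b=(m+1)/2$. Then $d\mu=\varphi^{-b}dx$, $(\partial_tf)^2=\varphi(\partial_xf)^2$ and $\partial_x^2\varphi=2h''/h\geq2$. Proposition~\ref{oned} with $n=1$ applies.

For the second, we use mass transport in the manner of Cordero-Erausquin \cite{ce}, with a bounded function of the displacement. Let $k=m/2$. By monotonicity in $\alpha$ we may take $\alpha=k+1$, so that $q=2k/(k+1)\geq1$. We may also assume that $f>0$ and $\int f^qd\mu=1$. Let $s=s(t)$ be the increasing map which sends $f^q\mu$ to $\mu$. It satisfies
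$$s'f^{-q}=\big(h(s)/h(t)\big)^{2k}.$$
Define
$$\theta=\tanh(t-s),\qquad\tau=\frac{h'}h(t),\qquad z=\frac{1-\tau\theta}{1-\theta^2}.$$
The function $\theta$ vanishes at both ends of the interval, and $\theta'=(1-\theta^2)(1-s')$. Integrating $f'^2\geq2k\theta ff'-k^2\theta^2f^2$ by parts, we obtain
$$\int f'^2d\mu-k^2H_\mu^\alpha(f)\geq k\int f^2(E_1-E_2)\,d\mu,$$
where
\begin{align*}
E_1&=(1-\theta^2)s'+kf^{q-2},\\
E_2&=1-\theta^2+k(1+\theta^2-2\tau\theta)=(k+1)(1-\theta^2)\big(1+q(z-1)\big).
\end{align*}
Since $h''\geq h$, we have
$$h(s)\geq h(t)\cosh(t-s)-h'(t)\sinh(t-s)=h(t)\,z\sqrt{1-\theta^2}.$$
The arithmetic-geometric mean inequality and $k(q-2)=-q$ then give
$$E_1\geq(k+1)\big((1-\theta^2)s'f^{-q}\big)^{\frac1{k+1}}\geq(k+1)(1-\theta^2)\,z_+^q .$$
By convexity $z_+^q\geq1+q(z-1)$, so that $E_1\geq E_2$.

Optimality is tested on Milman's model space $\cosh^{-m}(t)\,dt$ \cite{milman}. With $x=\sinh t$, this is the Cauchy distribution on $\R$ with $b=(m+1)/2$. The required upper bounds are proved, independently of the present theorem, in the next section.
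\end{proof}

\section{The Cauchy distributions}\label{s6}

In this section $\varphi=1+|x|^2$ on $\R^d$, $b>d/2$ and $m=2b-d$. We write $\cE(f)=\int|\nabla f|^2\varphi\,d\nu_b$, and $\Lambda$ is the best constant in \eqref{main} for $\nu_b$.

\begin{theo}[Exact range, extremal functions and small exponents]\label{thcauchy}\leavevmode
\begin{enumerate}
\item Let $d\geq2$, or let $d=1$ and $b>5/2$. Then $\Lambda=\alpha(b-1)$ if $\alpha\leq b-d+1$, and $\Lambda<\alpha(b-1)$ otherwise.
\item If $d\geq3$ and $\alpha=b-d+1$, then $f=|x-z|^\alpha$ gives equality in \eqref{main} for every $z\in\R^d$.
\item For every $d\geq1$, we have $\Lambda=(b-d/2)^2$ as soon as $\alpha\geq b-d/2+1$.
\end{enumerate}
\end{theo}

\begin{proof}
For $0<s<m/2$, the function $f=\varphi^{s/2}$ satisfies $\cE(f)\leq s^2\int f^2d\nu_b$. As $s\uparrow m/2$, its $L^2$ norm tends to infinity and its $L^q$ norm stays bounded. So, for all $p$,
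\begin{equation}\label{top}
\Lambda\leq m^2/4 .
\end{equation}

\emph{Proof of 1.} The equality for $\alpha\leq b-d+1$ is \eqref{bgs}; it follows from Theorem~\ref{thmain} and the linearization used for Theorem~\ref{thopt}. Let $\alpha>b-d+1$, and first let $d\geq2$. If $\alpha\geq m/2$, then $m^2/4<\alpha(b-1)$ and \eqref{top} applies. This covers $d=2$.

Otherwise $\tau=m/2-\alpha$ lies in $(0,d/2-1)$, and we take $f=|x|^\alpha$. Beta integrals give
$$A:=\int f^qd\nu_b=\frac{\Gamma(\frac d2+\alpha-1)\Gamma(\tau+1)}{\Gamma(\frac d2)\Gamma(\tau+\alpha)},\qquad\int f^2d\nu_b=\frac{\frac d2+\alpha-1}\tau A,\qquad\cE(f)=\frac{\alpha^2(b-1)}\tau A.$$
Hence
\begin{equation}\label{upper}
\Lambda\leq\frac{\alpha^2(b-1)}{\alpha+\frac d2-1-\tau A^{1/(\alpha-1)}} .
\end{equation}
Since $(\log\Gamma)''(x)=\sum_{j\geq0}(x+j)^{-2}<1/(x-1)$ for $x>1$,
$$\log A=\int_0^{\alpha-1}\!\!\int_{\tau+1}^{d/2}(\log\Gamma)''(x+s)\,dx\,ds<(\alpha-1)\log\frac{d/2-1}\tau .$$
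The denominator in \eqref{upper} is thus larger than $\alpha$, and $\Lambda<\alpha(b-1)$.

Now let $d=1$ and $b>5/2$. The second and fourth moments of $\nu_b$ are
$$m_2=\frac1{2b-3},\qquad m_4=\frac3{(2b-3)(2b-5)}.$$
Take $f=G(\eps x)$, where $G$ is smooth and positive, $G-1$ has compact support, and $G(t)=(1+t)^\alpha$ near $0$. By dominated convergence, up to terms $o(\eps^4)$,
\begin{gather*}
\int f^{j/\alpha}d\nu_b=1+\binom j2m_2\eps^2+\binom j4m_4\eps^4\qquad(j=2\alpha,\ 2\alpha-2),\\
\cE(f)=\alpha^2(1+m_2)\eps^2+\alpha^2\binom{2\alpha-2}2(m_2+m_4)\eps^4 .
\end{gather*}
Collecting terms,
$$\cE(f)-\alpha(b-1)H^\alpha_{\nu_b}(f)=\frac{2\alpha^2(2\alpha-3)(b-1)(b-\alpha)}{(2b-3)^2(2b-5)}\,\eps^4+o(\eps^4).$$
The leading coefficient is negative for $\alpha>b$. Together with the linearization bound $\Lambda\leq\alpha(b-1)$, this gives the strict inequality.

\emph{Proof of 2.} Let $L=\varphi\Delta-2(b-1)x\cdot\nabla$ and $c=1+|z|^2$. Since $\alpha+d-2=b-1$,
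$$Lf+\alpha(b-1)f=\alpha(b-1)\,c\,|x-z|^{\alpha-2}.$$
Multiply by $f$ and integrate over a ball of radius $R\to\infty$. The boundary term is $O(R^{2-d})$, so that
$$\alpha(b-1)\int f^2d\nu_b-\cE(f)=\alpha(b-1)\,c\int f^qd\nu_b.$$
The inversion $x\mapsto z+c(x-z)/|x-z|^2$ multiplies $\varphi$ by $c/|x-z|^2$, and its Jacobian is the $d$-th power of this factor. Changing variables in $\int d\nu_b=1$ gives
$$\int f^qd\nu_b=\int|x-z|^{2(b-d)}d\nu_b=c^{\alpha-1}.$$
Thus $c\int f^qd\nu_b=(\int f^qd\nu_b)^p$, which is the claimed equality.

\emph{Proof of 3.} If $m<2$, the Poincar\'e inequality holds with the constant $m^2/4$ (see \cite[Thm.~1.1]{huguet}), and we conclude with $H^\alpha\leq H^2$ and \eqref{top}.

Let $m\geq2$. Identify $\R^d$ with the hyperboloid $\{(x_0,x):x_0=\sqrt{1+|x|^2}\}$, endowed with its hyperbolic metric $\fg$. Then
$$|\nabla f|^2_\fg=|\nabla f|^2+(x\cdot\nabla f)^2\leq\varphi|\nabla f|^2,\qquad d\mathrm{vol}=\frac{dx}{x_0},\qquad\nabla^2x_0=x_0\,\fg .$$
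So $\nu_b=e^{-W}d\mathrm{vol}$ with $W=(2b-1)\log x_0$, up to an additive constant. For $N=1-m$ we have $N-d=1-2b$, and
$$\Ric_\fg+\nabla^2W-\frac{dW\otimes dW}{N-d}=-(d-1)\fg+(2b-1)\fg=m\,\fg .$$
The condition $CD(m,1-m)$ holds. Theorem~\ref{thneg} gives $\Lambda\geq m^2/4$ for $\alpha\geq m/2+1$, and \eqref{top} finishes the proof.
\end{proof}

\begin{rmqs}\leavevmode
\begin{itemize}
\item In \cite{bgs}, the endpoint inequality is transferred to the sphere, where it is saturated by the function corresponding to $f=1$. The extremal functions above correspond to the rotations of that function.
\item For $d=2$, Theorem~\ref{thmain} and \eqref{top} give $\Lambda=(b-1)\min\{\alpha,b-1\}$ for all $b>1$ and all $p$. This case can also be deduced from \eqref{bgs} and the known Poincar\'e constants.
\item The analogous formula $\Lambda=\min\{\alpha(b-1),m^2/4\}$ is false for $d\geq3$ and $b\geq d+1$. By item 1, it fails for $b-d+1<\alpha\leq m^2/(4(b-1))$.
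\item For $d\neq2$ we do not determine the best constant of $\nu_b$ in the window $b-d+1<\alpha<b-d/2+1$. There, for $b>\max(1,d-1)$, Theorem~\ref{thmain} and \eqref{top} give
$$\Big(b-\frac d2\Big)^2-\Big(\frac d2-1\Big)^2\leq\Lambda\leq\Big(b-\frac d2\Big)^2,$$
and \eqref{upper} is a further upper bound when $\alpha<m/2$. Theorem~\ref{thopt} likewise leaves aside $1\leq n<2$.
\end{itemize}
\end{rmqs}

\medskip
\noindent{\bf Conclusion:} For $n\geq2$, the best Beckner constant in the class of uniformly convex weights under $CD(0,n)$ is $(b-1)\min\{\frac p{p-1},(b-n+1)_+\}$. The threshold $p=1+1/(b-n)$ is a feature of this whole class, and for integer $n$ the Cauchy distribution shows that it cannot be lowered.

\end{document}
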